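\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\overline{\xi}}
\newcommand{\minrk}{\operatorname{minrk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ODP}{\textsc{Ortho-Dim}}
\newcommand{\MR}{\textsc{Minrank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Tight Running Time Bounds for\\ Orthogonality Dimension and Minrank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a finite field or over $\R$, the orthogonality dimension and the minrank of an $n$-vertex graph can be computed in time $2^{O(n^2)}$. We prove that no algorithm runs in time $2^{O(n^{2-\eps})}$ for any $\eps>0$, unless the Satisfiability Hypothesis fails. For minrank, the lower bound holds over every field. It follows from a deterministic reduction that turns a $3$-CNF formula with $m$ clauses into a graph with only $m^{1/2+o(1)}$ vertices. We also obtain nearly matching bounds when the target dimension is at most $n^\gamma$, for any rational $0<\gamma\leq 1$. As a consequence, the quadratic exponents in the known fixed-parameter algorithms for these quantities, including the one for orthogonality dimension parameterized by vertex cover, are essentially optimal.
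\end{abstract}

\section{Introduction}

Let $\F$ be a field. An orthogonal representation of a graph $G$ in $\F^d$ maps its vertices to non-self-orthogonal vectors so that the endpoints of each edge are mapped to orthogonal vectors. The least $d$ for which this is possible is the orthogonality dimension $\od_\F(G)$. Its non-symmetric relative is the minrank $\minrk_\F(G)$, the least rank of a matrix over $\F$ whose diagonal entries are nonzero and whose entries at pairs of distinct non-adjacent vertices are zero. These quantities are linked to the chromatic number by
\[\minrk_\F(\overline{G}) \leq \od_\F(G) \leq \chi(G).\]

Both notions originate in the study of Shannon capacity, in works of Lov\'asz~\cite{Lovasz} and Haemers~\cite{Haemers}. Bar-Yossef, Birk, Jayram, and Kol~\cite{BBJK} later showed that minrank equals the optimal length of a scalar linear index code. Computing it is also a special case of low-rank matrix completion.

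Lov\'asz, Saks, and Schrijver~\cite{LSS} raised the problem of how hard it is to compute the orthogonality dimension. Peeters~\cite{Peeters} proved that both quantities are $\mathsf{NP}$-hard to compute, and Chawin and Haviv~\cite{CH} proved hardness of approximation within every constant factor over finite fields and over $\R$. These results are derived from graph coloring. However, the chromatic number can be computed in time $2^n \cdot n^{O(1)}$~\cite{BHK}, whereas exhaustive search for a representation in $\F^d$ examines about $|\F|^{dn}$ candidates, and $d$ can be of order $n$.

A quadratic exponent recurs in the parameterized setting. Haviv and Rabinovich~\cite{HR} gave an algorithm for the orthogonality dimension over a finite field with running time $|\F|^{k^2} \cdot n^{O(1)}$, where $k$ is the size of a given vertex cover. They also established fixed-parameter tractability over $\R$ and, for every fixed dimension, nearly determined the optimal kernel size (see~\cite{BH} for finite fields). Haviv~\cite{Haviv} decides whether $\minrk_\F(G) \leq n-k$ in time $|\F|^{O(k^2)} \cdot n^{O(1)}$. Recently, Perles and Weinstein~\cite{PW} showed how to compute the minrank in time $|\F|^{(k+1)^2} \cdot n^{O(1)}$, given a tree decomposition of width $k$ of the graph or of its complement. They prove a conditional lower bound for general matrix completion in terms of the width, and note that their reductions give no matching bound for graph minrank. To our knowledge, it was not known whether any of these algorithms, or exhaustive search itself, could be replaced by a single-exponential one.

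\subsection{Our Contribution}

We show that the quadratic exponent is inherent. We consider the following two problems.

\begin{definition}
For a field $\F$, the input of $\ODP_\F$ and of $\MR_\F$ is an undirected graph $G$ on $n$ vertices and an integer $d \leq n$. The first problem asks whether $\od_\F(G) \leq d$, and the second asks whether $\minrk_\F(G) \leq d$.
\end{definition}

Our lower bounds rely on the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}. We use it in the following form: for every $\eps>0$, the satisfiability of $3$-CNF formulas with $m$ clauses cannot be decided in time $2^{O(m^{1-\eps})}$. The recent refutations of the Exponential Time Hypothesis do not rule out this weaker assumption (see~\cite{LongLive}).

\begin{theorem}\label{thm:lower}
Let $\Pi$ be $\MR_\F$ for an arbitrary field $\F$, or $\ODP_\F$ for a finite field $\F$ or for $\F=\R$. Under the Satisfiability Hypothesis, for every $\eps>0$, the problem $\Pi$ cannot be solved in time $2^{O(n^{2-\eps})}$. More generally, for every rational $0<\gamma\leq 1$, it cannot be solved in time $2^{O(n^{1+\gamma-\eps})}$ on instances with $d \leq n^\gamma$.
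\end{theorem}

Over finite fields and over $\R$, this is matched by the following upper bounds, whose proofs are routine.

\begin{theorem}\label{thm:upper}
If $\F$ is a finite field or $\R$, then $\ODP_\F$ and $\MR_\F$ can be solved in time $2^{O(dn)}$. Given a vertex cover of size $k$, the $\ODP_\R$ problem can be solved in time $2^{O(k^2\log k)} \cdot n^{O(1)}$.
\end{theorem}

Theorem~\ref{thm:lower} is a consequence of an unconditional reduction, in which every vertex stores $d^{1-o(1)}$ bits of the satisfying assignment on average.

\begin{theorem}\label{thm:reduction}
For every problem $\Pi$ as in Theorem~\ref{thm:lower}, there is a deterministic polynomial-time algorithm that receives a $3$-CNF formula $\varphi$ with $m$ clauses and an integer $2 \leq N \leq m$, and returns an instance of $\Pi$ with
\[ d \leq N \cdot 2^{O(\sqrt{\log N})} \qquad\text{and}\qquad n \leq (N+m/N)\cdot 2^{O(\sqrt{\log N})}. \]
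The instance is a YES instance if and only if $\varphi$ is satisfiable.
\end{theorem}

All the parameters mentioned earlier are at most $n$. Hence the algorithms of~\cite{HR,Haviv,PW} are optimal up to a factor of $k^{o(1)}$ in the exponent.

\begin{corollary}
Assume the Satisfiability Hypothesis, let $\F$ be a finite field or $\R$, and let $\eps>0$. None of the following problems can be solved in time $2^{O(k^{2-\eps})}\cdot n^{O(1)}$.
\begin{enumerate}
\item $\ODP_\F$, given a vertex cover of size $k$.
\item $\MR_\F$, given a tree decomposition of width $k$ of $G$ or of $\overline{G}$.
\item $\MR_\F$, where $k=n-d$.
\end{enumerate}
\end{corollary}

\noindent
Theorem~\ref{thm:lower} also shows that $2^{n^{2-o(1)}}$ time is needed for minimum-rank completion of $n\times n$ matrices whose specified entries are zeros and ones. Our results concern exact computation, and they do not improve the known hardness of approximation.

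Kowalik and Soca{\l}a~\cite{KS} previously packed a formula into $O(\sqrt{m})$ vertices for list edge coloring. There, each edge has its own color and its own list. Our input is a bare graph, and this creates two difficulties.

First, an edge imposes one equation that involves all coordinates of its endpoints. To isolate a single product in this equation, we need many pairs of large supports that meet in exactly one coordinate. We obtain them from a Ruzsa--Szemer\'edi type packing~\cite{RS}. It uses Behrend's convexity argument~\cite{Behrend} and a labeling of edges by midpoints, as in the work of Alon, Moitra, and Sudakov~\cite{AMS}.

Second, an edge can force an inner product to vanish, but we must also force prescribed entries to be nonzero. For this we use gadgets of Kochen--Specker type, one of which is the Mermin--Peres square~\cite{Mermin,Peres}. Attaching such a gadget to a vector of large support seems to require about $d$ new vertices. We reduce the amortized cost to $O(\log d)$ by letting many gadgets share one change of basis.

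\subsection{Outline}
Section~\ref{sec:prelim} contains the background we need, and Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}. In Section~\ref{sec:anchored}, we encode a formula by a small system of bilinear equations. In Section~\ref{sec:lower}, we turn such systems into graphs and derive Theorems~\ref{thm:reduction} and~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $[n]=\{1,\ldots,n\}$, and logarithms are in base $2$. The entry of a vector $x$ at a coordinate $k$ is $x(k)$, and $e_k$ is the standard basis vector of that coordinate. The inner product is $\ip{x}{y}=\sum_k x(k)y(k)$. The field is fixed throughout, and hidden constants may depend on it.

\subsection{Linear Algebra}
We use two classical facts on finite fields. The first is that $-1$ is a sum of two squares in every finite field. The second is that over a finite field of characteristic $2$, every element is a square, and every nondegenerate symmetric bilinear space with a non-self-orthogonal vector has an orthonormal basis~\cite{Albert}.

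\subsection{Orthogonality Dimension and Minrank}

\begin{definition}
A $d$-dimensional \emph{bi-representation} of a graph $G$ over $\F$ gives each vertex $v$ two vectors $a_v,b_v\in\F^d$ with $\ip{a_v}{b_v}\neq 0$, such that $\ip{a_u}{b_v}=\ip{a_v}{b_u}=0$ whenever $u$ and $v$ are adjacent. It is an \emph{orthogonal representation} if $a_v=b_v$ for all $v$.
\end{definition}

By factoring a matrix of rank at most $d$, one sees that $\minrk_\F(\overline{G})\leq d$ if and only if $G$ has a $d$-dimensional bi-representation over $\F$.

Suppose that $q_1,\ldots,q_d$ form a clique in a graph with a $d$-dimensional bi-representation. Then $(a_{q_k})_k$ and $(b_{q_k})_k$ are bases of $\F^d$, dual to each other up to scaling. Therefore, all $a,b\in\F^d$ satisfy
\begin{equation}\label{eq:expand}
\ip{a}{b}=\sum_{k=1}^{d}\frac{\ip{a}{b_{q_k}}\cdot\ip{a_{q_k}}{b}}{\ip{a_{q_k}}{b_{q_k}}}.
\end{equation}

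\subsection{Algorithmic Tools}
We use the following three results.

\begin{theorem}[\cite{Tovey}]\label{thm:tovey}
A $3$-CNF formula with $m$ clauses can be converted in polynomial time into an equisatisfiable CNF formula with $O(m)$ clauses, in which each clause involves at most three variables, each once, and each variable occurs in at most three clauses.
\end{theorem}

\begin{theorem}[Bene\v{s} networks~\cite{Benes}]\label{thm:benes}
For every $t\geq 2$, one can construct in time polynomial in $t$ a directed acyclic graph with $O(t\log t)$ vertices and arcs, in which $t$ sources are designated as inputs and $t$ sinks as outputs, with the following property. For every injective map from a set of inputs to the outputs, one can find in polynomial time vertex-disjoint paths that lead from these inputs to their images.
\end{theorem}

\begin{theorem}[\cite{Renegar}]\label{thm:renegar}
Whether an integer polynomial of degree $\Delta\geq 2$ in $t$ variables, with coefficients of at most $\tau$ bits, has a real zero can be decided in time $\Delta^{O(t)}\cdot\tau^{O(1)}$.
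\end{theorem}

\section{Algorithms for $\ODP_\F$ and $\MR_\F$}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Over a finite field, we enumerate the at most $|\F|^{2dn}$ choices of vectors. Over $\R$, we may rescale so that $\ip{a_v}{b_v}=1$ for all $v$. The sum of the squares of the resulting equations is a quartic in at most $2dn$ variables, and Theorem~\ref{thm:renegar} gives the running time $2^{O(dn)}$.

Now let $X$ be a vertex cover of $G$ of size $k$. If $d>k$ then $\chi(G)\leq d$, so assume that $d\leq k$. Associate a vector $x_v$ of $d$ variables with each $v\in X$, and consider the polynomial
\[\sum_{v\in X}(\ip{x_v}{x_v}-1)^2+\sum_{\{u,v\}\in E(G[X])}\ip{x_u}{x_v}^2+\sum_{v\notin X}\det\Big(\sum_{w\in N_G(v)}x_wx_w^t\Big).\]
Each determinant is nonnegative, and it vanishes exactly when some nonzero vector is orthogonal to the vectors of all the neighbors of $v$. Thus the polynomial has a real zero if and only if $\od_\R(G)\leq d$. It has $dk$ variables and degree $O(d)$, and it can be expanded in time $2^{O(k\log k)}\cdot n^{O(1)}$. Theorem~\ref{thm:renegar} now gives the stated bound.
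\end{proof}

\section{Anchored Systems}\label{sec:anchored}

The reduction passes through the following intermediate problem.

\begin{definition}
An \emph{anchored system} consists of a set $K$ of coordinates, a bipartite graph with sides $A$ and $B$, and, for each vertex $v$, a \emph{support} $S_v\subseteq K$ and an \emph{anchor} $k_v\in S_v$. A \emph{solution} over $\F$ assigns to each vertex $v$ a vector $x_v\in\F^K$ that vanishes outside $S_v$ and satisfies $x_v(k_v)\neq 0$, such that $\ip{x_u}{x_v}=0$ for every edge $\{u,v\}$. A \emph{standard solution} is a solution over $\mathbb{Q}$ with entries in $\{0,1,-1\}$ in which $x_v(k_v)=1$ for all $v$.
\end{definition}

Note that a standard solution yields a solution over every field. The goal of this section is the following theorem.

\begin{theorem}\label{thm:system}
Given a $3$-CNF formula $\varphi$ with $m$ clauses and an integer $2\leq N\leq m$, one can construct in polynomial time an anchored system with at most $N\cdot 2^{O(\sqrt{\log N})}$ coordinates and at most $(N+m/N)\cdot 2^{O(\sqrt{\log N})}$ vertices, such that the following holds.
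\begin{enumerate}
\item If $\varphi$ is satisfiable, then the system has a standard solution.
\item If the system has a solution over some field, then $\varphi$ is satisfiable.
\end{enumerate}
\end{theorem}

\subsection{Packing a Sparse Graph}

We call the vertices of the graph in the next lemma \emph{nodes}, to distinguish them from the vertices of the system.

\begin{lemma}\label{lemma:pack}
Let $H$ be a bipartite graph with at most $m$ nodes on each side and with maximum degree at most $3$, and let $N\geq 2$. In time polynomial in $m$ and $N$, one can partition each side into groups and assign to each edge $e$ a \emph{port} $\pi(e)\in[P]$, where $P\leq N\cdot 2^{O(\sqrt{\log N})}$, such that the following holds.
\begin{enumerate}
\item\label{it:p1} The number of groups is at most $(N+m/N)\cdot 2^{O(\sqrt{\log N})}$.
\item\label{it:p2} The edges that touch a group have distinct ports. We say that the group \emph{uses} these ports.
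\item\label{it:p3} If an edge $e$ joins two groups, then $\pi(e)$ is the only port that both of them use.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\lceil\sqrt{\log N}\,\rceil$, $L=2^h$, and $M=L^h$, so that $N\leq M\leq N\cdot 2^{2h}$.

We first place each node $v$ at a point $\omega(v)\in[L]^h$. The \emph{load} of a pair of points $(x,y)$ is the number of edges whose left node is at $x$ and whose right node is at $y$. Spread the left nodes evenly, so that at most $3\lceil m/M\rceil$ edges start at any point. Then place the right nodes one at a time. Call a pair full if its current load is at least $T_0=\lceil 10\lceil m/M\rceil/M\rceil$. Each point $x$ is the first member of at most $0.3M$ full pairs. A right node has at most three neighbors, so we can place it at a point that forms no full pair with any of their points. In the end, all loads are at most $T=T_0+2=O(1+m/M^2)$.

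Next, color the nodes greedily with $7$ colors so that nodes with a common neighbor get distinct colors. The \emph{kind} of a node $v$ records its side, its color, its point, and, for each color $j$, either the squared Euclidean distance from $\omega(v)$ to the point of its unique neighbor of color $j$, or the fact that it has no such neighbor. There are at most $14M(hL^2+1)^7=M\cdot 2^{O(h)}$ kinds. The port of an edge with left node $v$ and right node $w$ is the triple
\[\big(\mathrm{color}(v),\ \mathrm{color}(w),\ \omega(v)+\omega(w)\big).\]
Thus we may take $P=49(2L)^h=M\cdot 2^{O(h)}$.

The edges at a single node have distinct ports. Further, the kind of one endpoint and the port of an edge determine the points of both endpoints. Hence a node shares a port with at most $3T$ other nodes of its kind. By greedy coloring, we split the nodes of each kind into at most $3T+1$ groups that satisfy Item~\ref{it:p2}. The total number of groups is at most $(M+m/M)\cdot 2^{O(h)}$, which gives Item~\ref{it:p1}.

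For Item~\ref{it:p3}, suppose that $e$ joins a left group with color $i$ and point $x$ to a right group with color $j$ and point $y$. Consider a port that both groups use. Its first two entries must be $i$ and $j$. The left group uses it for an edge that ends at some point $y'$, and the right group uses it for an edge that starts at some point $x'$, where $x+y'=x'+y$. All the nodes of a group have the same kind, so
\[\|x-y'\|=\|x-y\|=\|x'-y\|.\]
On the other hand, $x-y$ is the average of $x-y'$ and $x'-y$. By strict convexity, the three vectors coincide. Therefore $y'=y$, and the port is $\pi(e)$.
\end{proof}

\subsection{From Formulas to Anchored Systems}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Apply Theorem~\ref{thm:tovey}, and let $H$ be the incidence graph of the resulting formula, with the variables on the left and the clauses on the right. We may assume that $H$ has no isolated nodes. Each node has at most three \emph{options}, and each option \emph{claims} some edges at that node.
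\begin{itemize}
\item The options of a variable are its two truth values. A value claims the edges that correspond to the occurrences it falsifies.
\item A clause has one option for each of its edges, which claims only that edge.
\end{itemize}
Each edge is claimed by exactly one option of each of its endpoints. The formula is satisfiable if and only if one can choose an option for every node so that no edge is claimed by two chosen options. Apply Lemma~\ref{lemma:pack} to $H$. By Item~\ref{it:p2}, each group has at most $P$ nodes.

\paragraph{Coordinates.}
The $P$ ports are coordinates common to both sides. In addition, each side of $H$ has its own copy of the following coordinates.
\begin{itemize}
\item For each $g\in[P]$, a coordinate $s_g$, three option coordinates $o_{g,1},o_{g,2},o_{g,3}$, and three terminals $t_{g,1},t_{g,2},t_{g,3}$.
\item The remaining vertices of a network from Theorem~\ref{thm:benes}, whose inputs are the $3P$ terminals and whose outputs include the ports.
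\end{itemize}
There are $O(P\log P)$ coordinates in total.

\paragraph{Vertices.}
A \emph{test} $(k\to\Lambda)$, for a set of coordinates $\Lambda$, is a vertex with anchor $k$ and support $\{k\}\cup\Lambda$. In every solution, each neighbor $u$ of this test satisfies
\begin{equation}\label{eq:test}
x_u(k)\neq 0\quad\Longrightarrow\quad x_u(l)\neq 0\ \text{ for some } l\in\Lambda.
\end{equation}
For each side of $H$, we create the tests $(s_g\to s_{g+1})$, $(s_g\to\{o_{g,1},o_{g,2},o_{g,3}\})$, and $(o_{g,i}\to t_{g,j})$ for all relevant $g,i,j$. We also create a test $(k\to l)$ for each arc $(k,l)$ of that side's network. The side $A$ of the system consists of the left groups and the right tests, and $B$ consists of the right groups and the left tests. The number of vertices is within the required bound.

\paragraph{Supports and edges.}
Consider a group $u$, and number its nodes $1,\ldots,r$. Number the options and the edges of each node as well. By Item~\ref{it:p2}, we can find vertex-disjoint paths in the network of its side that lead, for all relevant $g$ and $j$, from $t_{g,j}$ to the port of the $j$th edge of node $g$.

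The anchor of $u$ is $s_1$. Its support consists of $s_1,\ldots,s_r$, the coordinates $o_{g,i}$ of the existing options, and the vertices of the paths. We join $u$ to the following tests of its side of $H$:
\begin{itemize}
\item $(s_g\to s_{g+1})$ for $g<r$, and $(s_g\to\{o_{g,1},o_{g,2},o_{g,3}\})$ for $g\leq r$;
\item $(o_{g,i}\to t_{g,j})$ whenever option $i$ of node $g$ claims its $j$th edge;
\item the tests of the arcs on its paths.
\end{itemize}
Finally, two groups are adjacent if some edge $e$ of $H$ joins them. By Item~\ref{it:p3}, their supports then meet exactly in $\pi(e)$. By Items~\ref{it:p2} and~\ref{it:p3}, this edge $e$ is unique.

\paragraph{Correctness.}
Suppose that the formula is satisfiable, and fix a valid choice of options. Give each test $(k\to\Lambda)$ the vector $e_k-\sum_{l\in\Lambda}e_l$. Give a group the $0/1$ vector that has ones at $s_1,\ldots,s_r$, at the chosen options, and along the paths of the edges that these options claim. This vector is orthogonal to the vectors of the adjacent tests. The inner product of two adjacent groups is the product of their entries at $\pi(e)$, which is zero since $e$ is not claimed twice. So this is a standard solution.

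Conversely, consider a solution over some field and a group $u$. We have $x_u(s_1)\neq 0$. By~\eqref{eq:test}, all the entries $x_u(s_g)$ with $g\leq r$ are nonzero, and so every node of $u$ has an option whose entry is nonzero. Choose such an option for every node. Following the paths with~\eqref{eq:test}, we see that $x_u(\pi(e))\neq 0$ for every edge $e$ claimed by a chosen option in $u$. If an edge were claimed from both sides, then its two groups would have a nonzero inner product. Hence the choice is valid, and the formula is satisfiable.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We treat two settings together. In the \emph{minrank setting}, $\F$ is any field, and a \emph{representation} means a bi-representation. In the \emph{orthogonal setting}, $\F$ is a finite field or $\R$, and a representation means an orthogonal representation.

\subsection{Gadget Graphs}

\begin{lemma}\label{lemma:gadget}
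In each setting, there are an integer $c\geq 3$ and a finite graph $\Gamma$ with two vertices $z$ and $y$, such that the following holds.
\begin{enumerate}
\item\label{it:g1} The graph $\Gamma$ has a $c$-dimensional representation in which $a_z=b_z=e_1$ and
\begin{itemize}
\item $a_y=(1,1,0)$ and $b_y=(1,0,1)$, in the minrank setting;
\item $a_y=(1,\beta,\ldots)$ with $\beta\neq 0$, in the orthogonal setting over a finite field;
\item $a_y=(1,\sqrt3,0,0)$, in the orthogonal setting over $\R$.
\end{itemize}
\item\label{it:g2} Suppose that in a representation of $\Gamma\sqcup K_c$, all the vectors $a_v$ lie in the span of the $a$-vectors of the clique $K_c$, and all the vectors $b_v$ lie in the span of its $b$-vectors. Then $\ip{a_y}{b_z}\neq 0$ and $\ip{a_z}{b_y}\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider three cases.

\paragraph{The minrank setting.}
Let $c=3$. Consider the infinite graph whose vertices are the idempotent $3\times 3$ integer matrices of rank one, where $P$ and $Q$ are adjacent if $PQ=QP=0$. The argument below mentions finitely many of its vertices, and $\Gamma$ is the subgraph that they induce. Every vertex can be written as $ba^t$ for integer vectors with $\ip{a}{b}=1$, and these vectors give a bi-representation over every field. Write $E_{ij}$ for the matrix units, and put
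\[z=E_{11},\qquad y=E_{11}+E_{12}+E_{31}+E_{32}.\]
Item~\ref{it:g1} follows.

For Item~\ref{it:g2}, we take coordinates with respect to the vectors of the clique, and may thus assume that the bi-representation is $3$-dimensional. Associate with each vertex $P$ the rank-one idempotent $\widehat P=b_Pa_P^t/\ip{a_P}{b_P}$. The idempotents of adjacent vertices have zero product, and those of a triangle sum to $I$. It suffices to prove that $\tr(\widehat z\,\widehat y)=1$.

If $\{P,Q\}$ and $\{P',Q'\}$ are edges with $P+Q=P'+Q'$, then the vertex $I-P-Q$ completes both of them to triangles. Hence
\begin{equation}\label{eq:exchange}
\widehat P+\widehat Q=\widehat{P'}+\widehat{Q'}.
\end{equation}
Put $A_{s,t}=E_{11}+sE_{12}+tE_{13}$ and $B_{r,j}=E_{22}-jE_{12}+rE_{32}$. These two vertices are adjacent when $j=s+tr$. Each of the triples
\[(s,t,r)\in\{(0,0,0),\ (0,1,0),\ (0,0,-1),\ (1,1,-1)\}\]
satisfies $s+tr=0$, so~\eqref{eq:exchange} gives
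\[\widehat A_{s,t}+\widehat B_{r,0}=\widehat A_{s+1,t}+\widehat B_{r,1}.\]
Denote this rank-two idempotent by $J_{s,t,r}$, and let $W=\widehat A_{1,0}-\widehat A_{0,0}$. Comparing each triple with $(0,0,r)$ shows that $W=\widehat A_{s+1,t}-\widehat A_{s,t}$ for all four triples. So $W$ has trace zero, and $W=J_{s,t,r}WJ_{s,t,r}$. The Cayley--Hamilton theorem, applied on the image of $J_{s,t,r}$, shows that $W^2$ is a scalar multiple of $J_{s,t,r}$.

If $W^2\neq 0$, then the four idempotents $J_{s,t,r}$ are proportional and hence equal. The triples with $r=0$ give $\widehat A_{0,1}=\widehat A_{0,0}$, and those with $r=-1$ give $\widehat A_{1,1}=\widehat A_{0,0}$. Then $W=\widehat A_{1,1}-\widehat A_{0,1}=0$, a contradiction. Thus $W^2=0$. Since $z=A_{0,0}$, we get
\[0=\widehat z\,W^2\,\widehat z=\big(1-\tr(\widehat z\,\widehat A_{1,0})\big)\,\widehat z,\]
that is, $\tr(\widehat z\,\widehat A_{1,0})=1$. Transposing all matrices and swapping the indices $2$ and $3$ is an automorphism of the infinite graph. Hence the same argument gives $\tr(\widehat z\,\widehat{A'})=1$ for $A'=E_{11}+E_{31}$.

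Finally, let $Y=E_{22}-E_{12}$ and $Y'=E_{33}-E_{31}-E_{32}$. Apply~\eqref{eq:exchange} to the identities
\[A_{1,0}+Y=z+E_{22}\qquad\text{and}\qquad A'+Y'=z+(E_{33}-E_{32}),\]
in which each side is the sum of two adjacent vertices. This gives $\tr(\widehat z\,\widehat Y)=\tr(\widehat z\,\widehat{Y'})=0$. The vertices $y,Y,Y'$ form a triangle, so $\tr(\widehat z\,\widehat y)=1$.

\paragraph{The orthogonal setting, characteristic other than $2$.}
Let $c=4$, let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\tau=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and consider the Mermin--Peres square~\cite{Mermin,Peres}
\[\begin{matrix}
\sigma\otimes I & I\otimes\sigma & \sigma\otimes\sigma\\
I\otimes\tau & \tau\otimes I & \tau\otimes\tau\\
\sigma\otimes\tau & \tau\otimes\sigma & \sigma\tau\otimes\tau\sigma.
\end{matrix}\]
Its entries are symmetric involutions, and those in any line (a row or a column) commute. In each line the third entry is the product of the first two, except in the last column, where it is minus that product. Each line has a common orthogonal eigenbasis of $\{0,\pm1\}$-vectors, of squared norm $1$, $2$, or $4$.

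Let $\Gamma$ have these $24$ vectors as vertices, with two of them adjacent if they are orthogonal over the integers. Put $z=e_1$ and $y=(1,1,1,1)$. This gives Item~\ref{it:g1}, where over $\R$ we rotate the last three coordinates.

For Item~\ref{it:g2}, consider a representation in a nondegenerate $4$-dimensional space $V$. The vectors assigned to the vertices of a line form an orthogonal basis of $V$. For an entry $Q$ of the square, let $\widehat Q$ be the self-adjoint involution of $V$ that acts on the vectors assigned to its row with the corresponding eigenvalues of $Q$. Vertices with opposite eigenvalues of $Q$ are adjacent, so $\widehat Q$ also acts with the corresponding eigenvalues on the vectors assigned to its column. Hence the operators $\widehat Q$ satisfy the same relations within each line as the original entries.

Denote by $\sigma_1,\sigma_2,\tau_1,\tau_2$ the operators of $\sigma\otimes I$, $I\otimes\sigma$, $\tau\otimes I$, $I\otimes\tau$. Computing the bottom right operator from its row and from its column gives
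\[(\sigma_1\tau_2)(\sigma_2\tau_1)=-(\sigma_1\sigma_2)(\tau_2\tau_1)\quad\text{and}\quad(\sigma_2\tau_1)(\sigma_1\tau_2)=-(\sigma_2\sigma_1)(\tau_1\tau_2).\]
Thus $\sigma_i$ anticommutes with $\tau_i$, and it commutes with $\tau_{3-i}$. The vectors $a_z$, $\sigma_1a_z$, $\sigma_2a_z$, $\sigma_1\sigma_2a_z$ are therefore common eigenvectors of $\tau_1$ and $\tau_2$ with four distinct sign patterns, so they span $V$. Since $\sigma_1$ and $\sigma_2$ fix $a_y$, each of these vectors has inner product $\ip{a_z}{a_y}$ with $a_y$. As $a_y\neq 0$, this value is nonzero.

\paragraph{The orthogonal setting, characteristic $2$.}
Let $c=10$, and start with the orthogonality graph of the $512$ vectors of odd weight in $\F_2^{10}$. If $u_0$ belongs to an independent set, then the vectors $u+u_0$, with $u$ in that set, span a subspace contained in its own orthogonal complement. So independent sets have size at most $32$, and the chromatic number is at least $16$.

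Add edges as long as the graph keeps a $10$-dimensional representation over $\F$, and let $\Gamma$ be the resulting graph. By maximality, non-adjacent vertices receive non-orthogonal vectors in every such representation. The clique number of $\Gamma$ is at most $10$ and its chromatic number is larger, so $\Gamma$ is not complete multipartite. Hence it has an edge $\{z,w\}$ and a third vertex $y$ adjacent to neither $z$ nor $w$. In characteristic $2$, the span of the clique in Item~\ref{it:g2} is isometric to $\F^{10}$, so that item follows.

For Item~\ref{it:g1}, fix a representation and scale $a_z$ so that $\ip{a_z}{a_z}=1$. The orthogonal complement of $a_z$ contains $a_w$, and so it has an orthonormal basis. Together with $a_z$, this gives coordinates in which $a_z=e_1$. The vector $a_y$ is orthogonal to neither $a_z$ nor $a_w$. After scaling it and reordering the coordinates, it has the required form.
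\end{proof}

\subsection{From Anchored Systems to Graphs}

\begin{theorem}\label{thm:graph}
In each setting, given an anchored system with $D\geq 2$ coordinates and $t$ vertices, one can construct in polynomial time a graph $G$ on $O((t+D)\log D)$ vertices and an integer $d=O(D\log D)$, such that the following holds.
\begin{enumerate}
\item If the system has a standard solution, then $G$ has a $d$-dimensional representation.
\item If $G$ has a $d$-dimensional representation, then the system has a solution over $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first modify the system so that many vertices can be handled at once, and then construct the graph.

\paragraph{Batches.}
Split the two sides into at most $t/D+2$ \emph{batches} in total, each of at most $D$ vertices from a single side. Put $J=\lceil 2\log D\rceil$, and give each side its own new coordinates $p_{i,j}$ for $i\in[D]$ and $j\in[J]$.

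Let $v$ be the $i$th vertex of its batch. Add $p_{i,1},\ldots,p_{i,J}$ to its support, and make $p_{i,1}$ its anchor. On the opposite side, add the $J$ tests
\[(p_{i,1}\to p_{i,2}),\ \ldots,\ (p_{i,J-1}\to p_{i,J}),\ (p_{i,J}\to k),\]
where $k$ is the former anchor of $v$. These tests are adjacent only to $v$, and each of them forms a batch on its own. By~\eqref{eq:test}, every solution of the modified system restricts to a solution of the original one.

From now on, $K$, $S_v$, and $k_v$ refer to the modified system. In each batch, no support contains the anchor of another vertex of that batch. For a batch $C$, let $U_C$ be the union of its supports with its anchors removed, and put $s_C=|C|+|U_C|$. We have
\[\max_C s_C=O(DJ)\qquad\text{and}\qquad\sum_C s_C=O((t+D)J).\]

A standard solution of the original system extends as follows. Let $\rho=\sqrt3$ in the orthogonal setting over $\R$, and let $\rho=1$ otherwise. Multiply the vector of each original vertex by $\rho^{-J}$, and give it the entry $\rho^{1-j}$ at its coordinate $p_{i,j}$. Give each new test $(k\to l)$ the vector $e_k-\rho e_l$. The result is a solution $(x_v)$ in which all the anchor entries are $1$.

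Let $X_v$ be the vector that agrees with $x_v$ on $U_C$ and is zero elsewhere, where $C$ is the batch of $v$. Let $X_C$ be the matrix with rows $X_v$ for $v\in C$. When $\rho=\sqrt3$, we have
\begin{equation}\label{eq:norm}
X_CX_C^t\preceq 3I.
\end{equation}
For a new test, this holds with equality. For the other batches, the new coordinates contribute at most $\sum_{j\geq1}3^{-j}=1/2$ to the largest eigenvalue, and the original ones contribute at most $3^{-J}D^2\leq 1$.

\paragraph{The graph.}
Let $\Gamma$ and $c$ be given by Lemma~\ref{lemma:gadget}. Add to $K$ two disjoint sets of spare coordinates, $R_A$ and $R_B$, each of size $(c+1)\max_Cs_C$. Identify the set of all coordinates with $[d]$, so that $d=O(D\log D)$.

For each batch $C$, choose a set $R_C$ of $(c+1)s_C$ spare coordinates of its side. For each $v\in C$, choose a set $I_v$ that consists of $k_v$ and $c-1$ coordinates of $R_C$, so that these sets are disjoint within the batch. The graph $G$ is defined as follows.
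\begin{enumerate}
\item Start with a clique on vertices $z_1,\ldots,z_d$.
\item For each batch $C$, form a clique on vertices $q_{C,1},\ldots,q_{C,d}$. Here $q_{C,k}$ is a new vertex if $k\in U_C\cup R_C$, and $q_{C,k}=z_k$ otherwise.
\item For each $v\in C$, add a copy $\Gamma_v$ of $\Gamma$ whose vertex $z$ is identified with $z_{k_v}$. Denote its vertex $y$ by $y_v$. Join every vertex of $\Gamma_v$ to every $q_{C,k}$ with $k\notin I_v$.
\item For each $v\in C$, join $y_v$ to every $z_k$ with $k\notin S_v\cup R_C$.
\item For each edge $\{u,v\}$ of the system, join $y_u$ to $y_v$.
\end{enumerate}
The number of vertices is $d+O(\sum_Cs_C)=O((t+D)\log D)$.

\paragraph{From a representation to a solution.}
Suppose that $G$ has a $d$-dimensional representation. For $k\in K$, define
\[x_u(k)=\ip{a_{y_u}}{b_{z_k}}\ \text{ for } u\in A,\qquad x_v(k)=\frac{\ip{a_{z_k}}{b_{y_v}}}{\ip{a_{z_k}}{b_{z_k}}}\ \text{ for } v\in B.\]
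By Step~4, these vectors vanish outside the prescribed supports. For an edge with $u\in A$ and $v\in B$, expand $\ip{a_{y_u}}{b_{y_v}}=0$ by~\eqref{eq:expand}, using the clique of Step~1. The spare coordinates contribute nothing, because $R_A$ and $R_B$ are disjoint. Hence $\ip{x_u}{x_v}=0$.

By Steps~2 and~3, the $a$-vectors of $\Gamma_v$ lie in the span of the $a$-vectors of the clique $\{q_{C,k}\mid k\in I_v\}$, and the same holds for the $b$-vectors. Item~\ref{it:g2} of Lemma~\ref{lemma:gadget} gives $x_v(k_v)\neq 0$. So we have obtained a solution.

\paragraph{From a standard solution to a representation.}
Let $(x_v)$ be the extended solution defined above, and give $z_k$ the vectors $a=b=e_k$. Fix a batch $C$. Initially, give $q_{C,k}$ the vectors $a=b=e_k$. Represent $\Gamma_v$ on the coordinates $I_v$ as in Item~\ref{it:g1} of Lemma~\ref{lemma:gadget}, with $k_v$ as the first coordinate. Denote the second and third coordinates by $f_v$ and $g_v$. This satisfies the constraints of Steps~2 and~3 for $C$.

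We now change all these vectors by linear maps that act only on the coordinates of $U_C\cup R_C$ and preserve all the products $\ip{a}{b}$. Thus Steps~2 and~3 remain satisfied, and the vertices $z_k$ among them keep their vectors. We choose the maps so that both vectors of $y_v$ acquire the entries of $X_v$ on $U_C$.

\emph{In the minrank setting}, apply first the pair of maps
\[a\mapsto a+\sum_{v\in C}a(f_v)X_v,\qquad b\mapsto b-\sum_{v\in C}\ip{b}{X_v}e_{f_v},\]
and then the pair
\[b\mapsto b+\sum_{v\in C}b(g_v)X_v,\qquad a\mapsto a-\sum_{v\in C}\ip{a}{X_v}e_{g_v}.\]
Each pair preserves $\ip{a}{b}$, since the vectors $X_v$ vanish on $R_C$. The first pair adds $X_v$ to $a_{y_v}$ and leaves $b_{y_v}$ unchanged. The second adds $X_v$ to $b_{y_v}$ and changes $a_{y_v}$ only on $R_C$.

\emph{In the orthogonal setting over a finite field}, choose $\alpha,\alpha'\in\F$ with $1+\alpha^2+\alpha'^2=0$. For each coordinate $k\in U_C\cup\{f_v\mid v\in C\}$, reserve two private coordinates $k',k''\in R_C$ outside all the sets $I_v$ with $v\in C$. The size of $R_C$ allows this. Put $w_k=e_k+\alpha e_{k'}+\alpha'e_{k''}$. All inner products among the vectors $w_k$ vanish, including those of a vector with itself. Define
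\[T(a)=\beta^{-1}\sum_{v\in C}\sum_{k\in U_C}x_v(k)\big(\ip{a}{w_{f_v}}w_k-\ip{a}{w_k}w_{f_v}\big).\]
All $a,b$ satisfy $\ip{Ta}{b}+\ip{a}{Tb}=0$ and $\ip{Ta}{Tb}=0$. So $I+T$ is an isometry (a product of Eichler transformations). It adds $\sum_{k\in U_C}x_v(k)w_k$ to the vector of $y_v$, and this sum agrees with $X_v$ on $U_C$.

\emph{In the orthogonal setting over $\R$}, inequality~\eqref{eq:norm} lets us define $Y=(I-X_CX_C^t/3)^{1/2}$. The vectors
\[X_v/\sqrt3+\sum_{u\in C}Y_{v,u}\,e_{f_u},\qquad v\in C,\]
are orthonormal. Apply an orthogonal transformation of the coordinates $U_C\cup R_C$ that maps each $e_{f_v}$ to the corresponding vector. Since $y_v$ initially had the vector $e_{k_v}+\sqrt3\,e_{f_v}$, its new vector agrees with $X_v$ on $U_C$.

In all three cases, both vectors of $y_v$ now agree with $x_v$ on $K$ and vanish on the spare coordinates outside $R_C$. This satisfies Step~4. Adjacent vertices of the system use disjoint sets of spare coordinates, so Step~5 follows from $\ip{x_u}{x_v}=0$. Applying the construction to every batch gives a representation of $G$.
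\end{proof}

\subsection{The $\ODP_\F$ and $\MR_\F$ Problems}

It remains to combine the two reductions.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Theorem~\ref{thm:system} and then Theorem~\ref{thm:graph}, in the setting that corresponds to $\Pi$. The resulting graph $G$ has a $d$-dimensional representation if and only if $\varphi$ is satisfiable. The factor $\log D$ is absorbed by $2^{O(\sqrt{\log N})}$, so $d$ and the number of vertices are as required. We return $(G,d)$ for $\ODP_\F$ and $(\overline{G},d)$ for $\MR_\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\gamma$ and $0<\eps<1$, and apply Theorem~\ref{thm:reduction} with $N=\lceil m^{\gamma/(1+\gamma)}\rceil$. We get $d\leq m^{\gamma/(1+\gamma)+o(1)}$, and the number of vertices is at most $m^{1/(1+\gamma)+o(1)}$. Add isolated vertices to $G$, before complementing it in the case of minrank, until $d\leq n^\gamma$. This does not change the answer, and we still have $n\leq m^{1/(1+\gamma)+o(1)}$.

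An algorithm for $\Pi$ with running time $2^{O(n^{1+\gamma-\eps})}$ would now decide the satisfiability of $\varphi$ in time $2^{m^{1-\eps/(1+\gamma)+o(1)}}$, contradicting the Satisfiability Hypothesis. The first assertion of the theorem is the case $\gamma=1$.
\end{proof}

\end{document}
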